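\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\bR{{\mathbb R}}
\newcommand\bP{{\mathbb P}}
\newcommand\bE{{\mathbb E}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\cV{{\mathcal V}}
\newcommand\ve{\varepsilon}
\newcommand\ov{\overline}
\newcommand\id{\mathrm{id}}

\begin{document}

\title[Fully coupled intermittent fast--slow systems]{Diffusion approximation of fully coupled fast--slow systems with intermittent fast dynamics}
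\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study deterministic fast--slow systems in which the slow variable selects, at every step, the chaotic map that acts on the fast variable. For absolutely continuous initial distributions we prove convergence to a diffusion, under a condition that involves only the maps with the slow variable frozen. For smooth initial data in local equilibrium we also bound the error in total variation. The result applies to Liverani--Saussol--Vaienti maps whose parameter depends on the slow variable, in the whole diffusive range $\alpha<1/2$. The error after $N$ steps is $O(N^{-1/2})$ when $\alpha<1/3$. It applies to Pikovsky maps with the corresponding thresholds $\gamma<2$ and $\gamma<3/2$. The limiting drift contains a linear response term created by the feedback.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a chaotic map, let $b$ be a centered observable, and put $\ve=N^{-1/2}$. The functional central limit theorem says that, for random $y_0$, the solution of
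\[
x_{n+1}=x_n+\ve b(y_n),\qquad y_{n+1}=T(y_n)
\]
is close in law to a Brownian motion for $N$ steps. Lepp\"anen, Nakajima and Nakano \cite{LNN} bounded the error for smooth functionals of the path, using Barbour's generator form of Stein's method \cite{B90}. They reached the order $N^{-1/2}$ for Liverani--Saussol--Vaienti (LSV) maps with parameter $\alpha<1/3$ and for Pikovsky maps with parameter $\gamma<3/2$. In the LSV case the map may change at every step, along a sequence that is fixed in advance.

A main purpose of such theorems is to derive stochastic differential equations from deterministic laws of motion. There the slow variable usually acts back on the fast one. This leads to the \emph{fully coupled} system
\begin{equation}\label{eq:system}
x_{n+1}=x_n+\ve b(x_n,y_n)+\ve^2a(x_n,y_n),\qquad y_{n+1}=T_{x_n}(y_n),
\end{equation}
where $x_n\in\bR^d$ and $b(x,\cdot)$ is centered for the physical measure of $T_x$. The sequence of maps now depends on the orbit itself, so estimates for prescribed sequences of maps cannot be applied. Our aim is to prove the diffusion approximation for \eqref{eq:system} when the maps $T_x$ are intermittent.

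The case without feedback, $T_x=T$, is well understood. Following Melbourne and Stuart \cite{MS11}, convergence to a diffusion was proved in \cite{GM13,KM17,CFKMZ}, and the last of these papers covers LSV maps for all $\alpha<1/2$. Rates were obtained by Antoniou and Melbourne \cite{AM19}. For prescribed time-dependent intermittent maps, fluctuations were studied in \cite{L18}, and there are recent rates in the central limit theorem \cite{HL26} and in the weak invariance principle \cite{FW26}.

With feedback, the available theory rests on uniform hyperbolicity of the fast motion. This includes the averaging theorems of Bakhtin \cite{B04} and Kifer \cite{K04}, the diffusion limits of Dolgopyat \cite{D05} and of Chernov and Dolgopyat \cite{CD09}, and the limit theorems of De Simoi and Liverani \cite{DL18} for expanding circle maps. These works control the coupled map itself, usually through invariant cones and standard pairs. At a neutral fixed point the fast direction does not dominate the slow one, and the coupled map is not partially hyperbolic. A different approach, in which noise is added to the fast variable and later removed, is taken in \cite{EGK21}. We know of no earlier diffusion limit for \eqref{eq:system} in which the slow variable controls a map with a neutral fixed point.

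Our main result, Theorem \ref{thm:main}, reduces the problem to Poisson equations for the frozen maps $T_x$. It gives weak convergence on path space and a total variation bound for the joint law of $(x_n,y_n)$. The slow variable has any dimension, and the limit may be degenerate. We verify the hypothesis for LSV and Pikovsky maps whose parameter is a smooth function of $x$. The diffusion limit then holds for $\sup\alpha<1/2$ and $\sup\gamma<2$, respectively. The error is $O(\ve)=O(N^{-1/2})$ for $\sup\alpha<1/3$ and $\sup\gamma<3/2$, which are the thresholds found in \cite{LNN} without feedback. We also obtain the fully coupled averaging principle for LSV maps with $\sup\alpha<1$.

The proof compares generators, as Stein's method does, but on densities instead of test functions. We construct a density that solves the evolution equation of \eqref{eq:system} up to an error $o(\ve^2)$ per step. The transfer operator of the coupled map does not increase the $L^1$ norm, so these errors simply add up. No other stability property of the coupled map is used. Tightness follows from the same construction, because it is local in $x$.

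The expansion itself is the classical Hilbert expansion. It is used formally for chaotic systems in \cite{PS08}, and rigorously for Markovian fast motion in \cite{K73,BLP79}. See also \cite{BGC97} for a transport model driven by a toral automorphism. Our treatment of the frozen maps by inducing follows the approach to linear response in \cite{K16,BS16}; see also \cite{BT16}.

\begin{remark}
The method has three limitations. The initial slow variable must have a density, so a fixed value of $x_0$ is not covered. The hypothesis is designed for noninvertible fast maps. Finally, our rates concern finitely many times, and convergence on path space is obtained without a rate.
\end{remark}

\subsection*{Structure of the Paper}
Section \ref{sec:abstract} states the abstract theorem, and Section \ref{sec:appl} contains the applications. Section \ref{sec:review} recalls facts about the limiting Fokker--Planck equation. The abstract theorem is proved in Section \ref{sec:proof}, and its hypothesis is verified for the intermittent maps in Section \ref{sec:interm}.

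\section{Abstract theorem}\label{sec:abstract}

\subsection{Spaces of densities}
Let $(M,m)$ be a probability space. Let $T\colon\bR^d\times M\to M$ be measurable, write $T_x=T(x,\cdot)$, and let $a,b\colon\bR^d\times M\to\bR^d$ be bounded and measurable. We assume that $T_x$ has finitely many inverse branches. By this we mean that there are finitely many measurable maps $g_j\colon\bR^d\times M\to M$ and $J_j\colon\bR^d\times M\to[0,\infty)$ such that, for every $x$, we have $T_x(g_j(x,z))=z$ for a.e.\ $z$ and
\begin{equation}\label{eq:branches}
\int\phi\,dm=\sum_j\int J_j(x,z)\,\phi(g_j(x,z))\,dm(z),\qquad \phi\in L^1(m).
\end{equation}
For a function $f$ on $\bR^d\times M$, set
\[
P_jf(x,z)=J_j(x,z)f(x,g_j(x,z)),\qquad P=\sum_jP_j,\qquad \ov f(x)=\int f(x,y)\,dm(y).
\]
For each fixed $x$, the operator $P$ acts as the transfer operator of $T_x$. In particular $\ov{Pf}=\ov f$.

The symbols $\partial_i$ and $\partial^\nu$ always denote derivatives in $x$. We write $C_b^\infty$ for smooth functions that are bounded together with each of their derivatives. The norm of $L^1(\bR^d\times M)$ is $\|\cdot\|_1$, and that of $W^{k,1}(\bR^d)$ is $\|\cdot\|_{k,1}$. We also put
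\[
|f|_{\infty,1}=\sup_x\int|f(x,y)|\,dm(y),\qquad [f]_k=\sum_j\sum_{|\nu|\le k}|\partial^\nu P_jf|_{\infty,1}.
\]
By \eqref{eq:branches}, $|f|_{\infty,1}\le[f]_0$.

\begin{defn}
A function $f$ is \emph{regular} if each $P_jf$ is smooth in $x$ and $[f]_k<\infty$ for all $k$. A vector space $\cV$ of regular functions, all smooth in $x$, is \emph{admissible} if it is invariant under $P$, under each $\partial_i$, and under multiplication by the components of $a$ and $b$ and by functions in $C_b^\infty(\bR^d)$.
\end{defn}

If $f$ belongs to an admissible space, then $|\partial^\nu f|_{\infty,1}<\infty$ for all $\nu$. By the Sobolev embedding on balls, each $\partial^\nu f$ is dominated, locally in $x$, by a function in $L^1(m)$. Hence $\ov f\in C_b^\infty(\bR^d)$ and $\partial^\nu\ov f=\ov{\partial^\nu f}$.

\subsection{Corrector bound}

\begin{defn}\label{def:cb}
Let $r(\ve)\ge\ve$ tend to $0$ as $\ve\to0$. We say that \eqref{eq:system} satisfies the \emph{corrector bound} with rate function $r$ if the following hold for some admissible space $\cV$.
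\begin{itemize}
\item[(C1)] The functions $a(x,g_j(x,z))$ and $b(x,g_j(x,z))$ are smooth in $x$, and each of their $x$-derivatives is bounded on $\bR^d\times M$.
\item[(C2)] There is $h\in\cV$ with $h\ge0$, $\ov h=1$ and $Ph=h$. For every $x$ and every $\phi\in L^1(m)$, we have $P^n\phi(x,\cdot)\to h(x,\cdot)\int\phi\,dm$ in $L^1(m)$.
\item[(C3)] There are $u_0,\dots,u_d\in\cV$, all with $\ov{u_i}=0$, such that
\[
(I-P)u_i=P(b_ih)\quad(1\le i\le d),\qquad (I-P)u_0=\sum_{i=1}^d\partial_iP(b_ih).
\]
\item[(C4)] For every $v\in\cV$ with $\ov v=0$ there are a constant $C$ and regular functions $w_\ve$ such that, for all small $\ve$,
\[
|(I-P)w_\ve-v|_{\infty,1}+\ve[w_\ve]_1\le Cr(\ve).
\]
\end{itemize}
\end{defn}

These conditions do not refer to the coupled dynamics. We write $d\mu_x=h(x,\cdot)\,dm$ for the invariant measure of $T_x$. Condition (C3) contains the centering $\int b(x,\cdot)\,d\mu_x=0$, and it is trivially satisfied when $b=0$.

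\subsection{Main result: diffusion approximation under the corrector bound}
For $1\le i,j\le d$, define functions in $C_b^\infty(\bR^d)$ by
\begin{equation}\label{eq:coeff}
E_{ij}=\ov{b_iu_j},\qquad \Sigma_{ij}=\ov{b_ib_jh}+E_{ij}+E_{ji},\qquad A_i=\ov{a_ih}+\sum_{j=1}^d\partial_jE_{ij}-\ov{b_iu_0}.
\end{equation}
By (C2) and (C3), $u_j=\sum_{n\ge1}P^n(b_jh)$ in $L^1(m)$ for every $x$. Thus $\Sigma(x)$ is given by the Green--Kubo formula for $b(x,\cdot)$ and $(T_x,\mu_x)$. It is the limit of the covariance matrices of the normalized Birkhoff sums, so it is positive semidefinite. Let $X$ solve the It\^o equation
\begin{equation}\label{eq:sde}
dX=A(X)\,dt+\Sigma^{1/2}(X)\,dW,
\end{equation}
where $W$ is a standard Brownian motion in $\bR^d$. If $X(0)$ has density $q$, then $X(t)$ has a density, which we denote by $S_tq$; see Section \ref{sec:review}.

Let $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $\cD$ be the space of functions $q$ such that $\langle x\rangle^dq\in H^k(\bR^d)$ for all $k$, and put $\|q\|_*=\|\langle x\rangle^dq\|_{H^6}$. Finally, let $X^\ve$ be the piecewise linear path with $X^\ve(n\ve^2)=x_n$.

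\begin{thm}\label{thm:main}
Assume that \eqref{eq:system} satisfies the corrector bound with rate function $r$, and fix $t_*>0$. Suppose that $(x_0,y_0)$ has a density $f$ with respect to $dx\,dm$. For small $\ve$, the pair $(x_n,y_n)$ has a density $f_n$, and the following hold.
\begin{itemize}
\item[(a)] There are $C,\ve_0>0$ such that, whenever $f=qh$ with $q\in\cD$ and $\ve\le\ve_0$,
\begin{equation}\label{eq:main}
\max_{n\le t_*/\ve^2}\big\|f_n-(S_{n\ve^2}q)\,h\big\|_1\le C\|q\|_*\,r(\ve).
\end{equation}
\item[(b)] For every fixed $f$, as $\ve\to0$, the process $X^\ve$ converges weakly in $C([0,t_*];\bR^d)$ to the solution of \eqref{eq:sde} with initial density $\ov f$. Moreover, $f_{\lfloor t/\ve^2\rfloor}\to(S_t\ov f)h$ in $L^1$ for every $t>0$.
\end{itemize}
\end{thm}

\begin{remark}\label{rem:drift}
Let $b$ be smooth in $x$, and write $(\partial_jP)u=\partial_j(Pu)-P\partial_ju$. Differentiating (C3) shows that $\zeta=\sum_j\partial_ju_j-u_0$ solves $(I-P)\zeta=\sum_j(\partial_jP)u_j$ with $\ov\zeta=0$. Therefore
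\[
A=\int a\,d\mu_x+\sum_{j=1}^d\sum_{n\ge1}\int(\partial_jb)\circ T_x^n\;b_j\,d\mu_x+\ov{b\zeta}.
\]
The first two terms form the drift known for systems without feedback \cite{CFKMZ}. The last one is the linear response of the fast dynamics to the fluctuations of $x$. It can be the only nonzero term; see Example \ref{ex:drift}.
\end{remark}

\begin{remark}
In \eqref{eq:main} the smoothness of $q$ takes the place of the smoothness of the test functions in \cite{LNN}. A version for several times is given in \eqref{eq:fdd}. If $q$ is a fixed bump rescaled to width $\delta$, then $\|q\|_*=O(\delta^{-6-d/2})$. So when $r$ is a power of $\ve$, the initial law in \eqref{eq:main} may shrink to a point at a polynomial rate.

The order $\ve$ cannot be improved in general. Take $T_xy=3y\bmod1$ and $a=0$, and let $b$ be a centered function of the first ternary digit with nonzero third moment. Then $x_n$ is a random walk, and a comparison of characteristic functions shows an error of order $\ve$.
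\end{remark}

\section{Applications}\label{sec:appl}

In this section $m$ is normalized Lebesgue measure or volume, and $a,b\in C_b^\infty(\bR^d\times M;\bR^d)$.

\subsection{Application 1: Pikovsky maps}
For $\gamma>1$, the Pikovsky map \cite{P91} is the odd map of $M=[-1,1]$ determined by
\[
y=\begin{cases}\frac1{2\gamma}(1+Ty)^\gamma,&0<y\le\frac1{2\gamma},\\[2pt] Ty+\frac1{2\gamma}(1-Ty)^\gamma,&\frac1{2\gamma}\le y\le1.\end{cases}
\]
It preserves $m$, has neutral fixed points at $\pm1$, and has unbounded derivative at $0$. Let $T_x$ be this map with parameter $\gamma(x)$, where $\gamma\in C_b^\infty(\bR^d)$ and $\inf\gamma>1$. Put $\gamma_+=\sup\gamma$.

\begin{lem}\label{lem:pik}
Suppose that $\gamma_+<2$ and $\int b(x,y)\,dy=0$ for all $x$. Then the corrector bound holds with $h=1$ and $r(\ve)=\ve^\kappa$. Here $\kappa=1$ if $\gamma_+<3/2$, and otherwise $\kappa$ is any positive number less than $(2-\gamma_+)/(\gamma_+-1)$.
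\end{lem}

The proof is given in Section \ref{sec:interm}. Theorem \ref{thm:main} now yields the following.

\begin{thm}\label{thm:pik}
Under the assumptions of Lemma \ref{lem:pik}, $X^\ve$ converges weakly to the diffusion \eqref{eq:sde} for every absolutely continuous initial distribution. If $x_0$ has density $q\in\cD$ and $y_0$ is uniform and independent of $x_0$, then
\[
\max_{n\le t_*/\ve^2}\ \sup_B\big|\bP(x_n\in B)-\bP(X(n\ve^2)\in B)\big|\le C\|q\|_*\,\ve^\kappa,
\]
where $B$ ranges over all Borel subsets of $\bR^d$.
\end{thm}

\subsection{Application 2: Liverani--Saussol--Vaienti maps}
On $M=[0,1]$, let
\[
T_x(y)=\begin{cases}y\big(1+(2y)^{\alpha(x)}\big),&y\le1/2,\\ 2y-1,&y>1/2,\end{cases}
\]
where $\alpha\in C_b^\infty(\bR^d)$, $\inf\alpha>0$ and $\alpha_+=\sup\alpha<1$. Each $T_x$ has a unique absolutely continuous invariant probability measure $\mu_x$ \cite{LSV99}, which now depends on $x$.

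\begin{lem}\label{lem:lsv}
\begin{itemize}
\item[(i)] Suppose that $\alpha_+<1/2$ and $\int b(x,\cdot)\,d\mu_x=0$ for all $x$. Then the corrector bound holds with $r(\ve)=\ve^\kappa$. Here $\kappa=1$ if $\alpha_+<1/3$, and otherwise $\kappa$ is any positive number less than $1/\alpha_+-2$.
\item[(ii)] If $\alpha_+<1$ and $b=0$, then the corrector bound holds with some rate function.
\end{itemize}
\end{lem}

This is also proved in Section \ref{sec:interm}. The proof shows that $\int b(x,\cdot)\,d\mu_x$ belongs to $C_b^\infty$ whenever $b$ does, so any smooth $b$ can be centered. Part (i) and Theorem \ref{thm:main} give the next result.

\begin{thm}\label{thm:lsv}
Under the assumptions of Lemma \ref{lem:lsv}(i), $X^\ve$ converges weakly to the diffusion \eqref{eq:sde} for every absolutely continuous initial distribution. If $x_0$ has density $q\in\cD$ and $y_0$ has conditional law $\mu_{x_0}$, then
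\[
\max_{n\le t_*/\ve^2}\ \sup_B\big|\bP(x_n\in B)-\bP(X(n\ve^2)\in B)\big|\le C\|q\|_*\,\ve^\kappa .
\]
\end{thm}

The condition $\alpha_+<1/2$ cannot be relaxed. For constant $\alpha\ge1/2$ and centered $b=b(y)$ with $b(0)\ne0$, the Birkhoff sums grow faster than $N^{1/2}$ \cite{G04}.

\begin{cor}[Averaging]
Let $\alpha_+<1$, and let $x_{n+1}=x_n+\delta a(x_n,y_n)$ and $y_{n+1}=T_{x_n}(y_n)$. Let $\xi$ solve $\dot\xi=\int a(\xi,\cdot)\,d\mu_\xi$ with $\xi(0)=x_0$. For every absolutely continuous initial distribution, $\max_{n\le t_*/\delta}|x_n-\xi(n\delta)|\to0$ in probability as $\delta\to0$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:lsv}(ii) and Theorem \ref{thm:main}(b) with $\ve^2=\delta$. Then \eqref{eq:sde} is the equation for $\xi$. The uniform distance between a path and the solution with the same starting point is a continuous functional, and it vanishes on the limit process.
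\end{proof}

\subsection{Application 3: Expanding maps}
Let $M$ be a compact connected Riemannian manifold. Suppose that $T\colon\bR^d\times M\to M$ is smooth with bounded derivatives of each order, and that $|DT_xv|\ge\Lambda|v|$ for some $\Lambda>1$. Convergence in this setting belongs to the uniformly hyperbolic theory cited above. Our theorem adds the bound in total variation.

\begin{thm}
If $b(x,\cdot)$ is centered for the absolutely continuous invariant measure of $T_x$ for all $x$, then Theorem \ref{thm:main} applies with $r(\ve)=\ve$.
\end{thm}

\begin{proof}
The map $(x,y)\mapsto(x,T_xy)$ is a finite covering and $\bR^d$ is simply connected. So we may label the preimages of $z$ under $T_0$ measurably and continue them in $x$. This defines $g_j$ and $J_j$, whose $x$-derivatives are bounded by the implicit function theorem. Hence (C1) holds and $\cV=C_b^\infty(\bR^d\times M)$ is admissible. The classical cone argument \cite{B00} gives exponential decay of $P^n$ on $C^1$ functions of mean zero, uniformly in $x$. The proof of Lemma \ref{lem:resolvent} then shows that $\sum_nP^nv\in\cV$ whenever $v\in\cV$ and $\ov v=0$. This gives (C2) with $h=1+\sum_nP^n(P1-1)$, as well as (C3) and (C4) with $w_\ve$ independent of $\ve$.
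\end{proof}

\begin{example}\label{ex:drift}
Let $d=1$, $T_xy=2y+x\bmod1$, $a=0$ and $b=\cos2\pi y+\cos8\pi y$. Then $h=1$ and
\[
u_1=\cos4\pi(y-x)+\cos2\pi(y-3x),\qquad u_0=4\pi\sin4\pi(y-x)+4\pi\sin2\pi(y-3x).
\]
Thus $\Sigma=1+\cos6\pi x$ and $A=-\pi\sin6\pi x$. Since $b$ does not depend on $x$, the whole drift comes from the feedback term in Remark \ref{rem:drift}.
\end{example}

\section{Review of degenerate Fokker--Planck equations}\label{sec:review}

Since $\Sigma\in C_b^\infty$ is positive semidefinite, $\Sigma^{1/2}$ is Lipschitz \cite[Section 5.2]{SV79}. Hence \eqref{eq:sde} has a unique solution. Its generator and the formal adjoint are
\[
\cA\phi=\sum_iA_i\partial_i\phi+\frac12\sum_{i,j}\Sigma_{ij}\partial_i\partial_j\phi,\qquad
\cA^*q=-\sum_i\partial_i(A_iq)+\frac12\sum_{i,j}\partial_i\partial_j(\Sigma_{ij}q).
\]
We use the following result, which goes back to Oleinik. It is the noise-free case of the solvability theorem in \cite{GGK15}.

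\begin{lem}\label{lem:oleinik}
Let $\cB=\frac12\sum\Sigma_{ij}\partial_i\partial_j+\sum c_i\partial_i+c_0$ have coefficients in $C_b^\infty(\bR^d)$, with $\Sigma$ positive semidefinite. If $\phi\in\bigcap_kH^k$, then the problem $\partial_t\psi=\cB\psi$, $\psi(0)=\phi$ has a unique solution in $\bigcap_kC^1([0,t_*];H^k)$. It satisfies $\|\psi(t)\|_{H^k}\le C_k\|\phi\|_{H^k}$, with $C_k$ independent of $\phi$.
\end{lem}

Apply the lemma to $\cB=\langle x\rangle^d\cA^*\langle x\rangle^{-d}$. For $q\in\cD$ we obtain a solution $S_tq\in\cD$ of $\partial_tS_tq=\cA^*S_tq$ with $S_0q=q$. Since $\langle x\rangle^{-d}\in L^2$,
\begin{equation}\label{eq:fp}
\|S_tq\|_{6,1}\le C\|S_tq\|_*\le C\|q\|_*,\qquad 0\le t\le t_*.
\end{equation}
Next let $\psi$ solve $\partial_t\psi=\cA\psi$ with $\psi(0)=\phi\in C_c^\infty$. By It\^o's formula, $\psi(t,x)=\bE_x\phi(X(t))$. The integral $\int\psi(t-s)\,S_sq\,dx$ does not depend on $s$, so $\int\phi\,S_tq\,dx=\int q(x)\,\bE_x\phi(X(t))\,dx$. Thus $S_t$ describes the evolution of densities under \eqref{eq:sde}, and it extends to a strongly continuous semigroup of contractions on $L^1(\bR^d)$.

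\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section $\ve$ is small. Constants $C$ depend only on the system and on $t_*$, unless indicated.

\subsection{Expansion of the coupled transfer operator}
For a diffeomorphism $\Psi$ of $\bR^d$, let $\Psi_*q=(q/|\det D\Psi|)\circ\Psi^{-1}$ be the push-forward of the density $q$.

\begin{lem}\label{lem:taylor}
There are $\eta_0,C>0$, depending only on $d$, with the following property. If $v\colon\bR^d\to\bR^d$ satisfies $\|v\|_{C^4}\le\eta\le\eta_0$, then for $k=1,2,3$ and $q\in W^{k,1}$,
\[
\Big\|(\id+v)_*q-\sum_{|\nu|<k}\frac{(-1)^{|\nu|}}{\nu!}\partial^\nu(v^\nu q)\Big\|_{L^1}\le C\eta^k\|q\|_{k,1}.
\]
\end{lem}

\begin{proof}
For small $\eta_0$ and $0\le s\le1$, the map $\Psi_s=\id+sv$ is a diffeomorphism, and $(\Psi_s)_*$ is bounded on $W^{k,1}$ uniformly in $s$ and $v$. Integrate the function inside the norm against $\phi\in C_c^\infty$. By Taylor's formula for $\phi(x+v(x))$, the result is
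\[
\sum_{|\nu|=k}\frac k{\nu!}\int_0^1(1-s)^{k-1}\int\partial^\nu\phi\cdot(\Psi_s)_*(v^\nu q)\,dx\,ds .
\]
After $k$ integrations by parts, this is bounded by $C\eta^k\|q\|_{k,1}\|\phi\|_\infty$.
\end{proof}

Let $F_\ve$ be the map of $\bR^d\times M$ defined by \eqref{eq:system}, and put
\[
v_{j,z}(x)=(\ve b+\ve^2a)(x,g_j(x,z)).
\]
By (C1), $\|v_{j,z}\|_{C^4}\le C\ve$. By \eqref{eq:branches}, for bounded $\phi$ and integrable $f$,
\[
\iint(\phi\circ F_\ve)f\,dm\,dx=\sum_j\iint\phi(x+v_{j,z}(x),z)\,P_jf(x,z)\,dm(z)\,dx .
\]
Hence $F_\ve$ is nonsingular, and its transfer operator is
\begin{equation}\label{eq:L}
\cL_\ve f(\cdot,z)=\sum_j(\id+v_{j,z})_*\big(P_jf(\cdot,z)\big).
\end{equation}
In particular $f_n=\cL_\ve^nf$, and $\|\cL_\ve f\|_1\le\|f\|_1$. The point of \eqref{eq:L} is that the perturbation moves only the variable $x$, for fixed $z$. All dependence of $T_x$ on $x$ is contained in $P_j$ and $v_{j,z}$.

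Define $K_0=P$ and
\[
K_1f=-\sum_i\partial_iP(b_if),\qquad K_2f=-\sum_i\partial_iP(a_if)+\frac12\sum_{i,l}\partial_i\partial_lP(b_ib_lf).
\]

\begin{prop}\label{prop:expand}
If $f$ is regular and $q\in\cD$, then for $k=1,2,3$,
\[
\Big\|\cL_\ve(qf)-\sum_{l<k}\ve^lK_l(qf)\Big\|_1\le C\ve^k\|q\|_{k,1}[f]_k .
\]
\end{prop}

\begin{proof}
Since $P_j(qf)=qP_jf$, the Leibniz rule gives
\[
\sum_j\int\|P_j(qf)(\cdot,z)\|_{k,1}\,dm(z)\le C\|q\|_{k,1}[f]_k .
\]
Apply Lemma \ref{lem:taylor} to each term of \eqref{eq:L} and integrate in $z$. We have
\[
\sum_jv_{j,z}^\nu\,P_j(qf)=P\big((\ve b+\ve^2a)^\nu qf\big),
\]
so the terms of degree less than $k$ in $\ve$ sum to $\sum_{l<k}\ve^lK_l(qf)$. The remaining terms carry a factor $\ve^k$ and fewer than $k$ derivatives. They obey the stated bound by (C1).
\end{proof}

\subsection{Approximate solutions}

\begin{prop}\label{prop:consist}
There are linear maps $U_\ve\colon\cD\to L^1(\bR^d\times M)$ such that $U_\ve q$ vanishes outside $(\operatorname{supp}q)\times M$ and
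\begin{align}
\|U_\ve q-qh\|_1&\le C\ve\|q\|_{2,1},\label{eq:U1}\\
\|\cL_\ve U_\ve q-U_\ve(q+\ve^2\cA^*q)\|_1&\le C\ve^2r(\ve)\|q\|_{4,1}.\label{eq:U2}
\end{align}
\end{prop}

\begin{proof}
Put $U'q=-qu_0-\sum_{i=1}^d(\partial_iq)u_i$. By (C3),
\begin{equation}\label{eq:order1}
(I-P)U'q=-\sum_i\partial_i\big(qP(b_ih)\big)=K_1(qh).
\end{equation}
Since $\cV$ is admissible, there are $v_\nu\in\cV$, independent of $q$, such that
\[
Vq:=K_1U'q+K_2(qh)=\sum_{|\nu|\le2}v_\nu\,\partial^\nu q .
\]
Integrating over $M$ gives
\[
\ov{Vq}=\sum_i\partial_i\Big(\ov{b_iu_0}\,q+\sum_jE_{ij}\partial_jq-\ov{a_ih}\,q\Big)+\frac12\sum_{i,j}\partial_i\partial_j\big(\ov{b_ib_jh}\,q\big)=\cA^*q .
\]
The last equality follows from \eqref{eq:coeff} and $E_{ij}\partial_jq=\partial_j(E_{ij}q)-(\partial_jE_{ij})q$.

Let $w_{\nu,\ve}$ be given by (C4) for the function $v_\nu-\ov{v_\nu}h$, and put $U''q=\sum_{|\nu|\le2}w_{\nu,\ve}\partial^\nu q$. Then $[w_{\nu,\ve}]_1\le Cr(\ve)/\ve$ and
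\begin{equation}\label{eq:order2}
\|(I-P)U''q-Vq+h\cA^*q\|_1\le Cr(\ve)\|q\|_{2,1}.
\end{equation}
Define
\[
U_\ve q=qh+\ve U'q+\ve^2U''q .
\]
The statement on supports and \eqref{eq:U1} follow at once.

Apply Proposition \ref{prop:expand} with $k=3$ to $qh$, with $k=2$ to the terms of $U'q$, and with $k=1$ to the terms of $U''q$. Up to an error of $L^1$ norm at most $C\ve^2r(\ve)\|q\|_{3,1}$, we find
\[
\cL_\ve U_\ve q=qh+\ve\big(K_1(qh)+PU'q\big)+\ve^2\big(Vq+PU''q\big).
\]
By \eqref{eq:order1} and \eqref{eq:order2}, the right side equals $U_\ve q+\ve^2h\cA^*q$ up to an error of the same size. By \eqref{eq:U1}, replacing $\ve^2h\cA^*q$ with $\ve^2U_\ve\cA^*q$ costs at most $C\ve^3\|q\|_{4,1}$. This proves \eqref{eq:U2}.
\end{proof}

\subsection{The bound in total variation}
Let $q\in\cD$, not necessarily positive, and put $p_n=S_{n\ve^2}q$. Taylor's formula in time and \eqref{eq:fp} give
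\[
\|p_{n+1}-p_n-\ve^2\cA^*p_n\|_{2,1}\le C\ve^4\|q\|_* .
\]
By \eqref{eq:U1} we have $\|U_\ve p\|_1\le C\|p\|_{2,1}$ for all $p\in\cD$. Together with \eqref{eq:U2}, this yields
\[
\|\cL_\ve U_\ve p_n-U_\ve p_{n+1}\|_1\le C\ve^2r(\ve)\|q\|_* .
\]
Since $\cL_\ve$ is a contraction, we can sum these errors over at most $t_*/\ve^2$ steps. Using \eqref{eq:U1} at both ends, we obtain
\begin{equation}\label{eq:signed}
\|\cL_\ve^n(qh)-(S_{n\ve^2}q)h\|_1\le Cr(\ve)\|q\|_*,\qquad n\ve^2\le t_*.
\end{equation}
This proves part (a).

Now let $(x_0,y_0)$ have density $qh$ and let $X(0)$ have density $q\in\cD$. Let $0=n_0\le\dots\le n_k\le t_*/\ve^2$ and $\phi_0,\dots,\phi_k\in C_b^\infty(\bR^d)$. Then
\[
\bE\prod_{i=0}^k\phi_i(x_{n_i})=\iint\phi_k\,\cL_\ve^{n_k-n_{k-1}}\big(\phi_{k-1}\cdots\cL_\ve^{n_1}(\phi_0qh)\big)\,dm\,dx .
\]
The analogous formula holds for $X$, with $S_t$ in place of the powers of $\cL_\ve$. Multiplication by $\phi_i$ preserves $\cD$ and is bounded for $\|\cdot\|_*$. So $k$ applications of \eqref{eq:signed} give
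\begin{equation}\label{eq:fdd}
\Big|\bE\prod_{i=0}^k\phi_i(x_{n_i})-\bE\prod_{i=0}^k\phi_i(X(n_i\ve^2))\Big|\le C_kr(\ve)\|q\|_*\prod_{i=0}^k\|\phi_i\|_{C^6}.
\end{equation}

\subsection{Tightness}

\begin{lem}\label{lem:tight}
Let $(x_0,y_0)$ have density $qh$ with $q\in\cD$. For $\lambda>0$ and $n\ve^2\le\theta\le1$,
\[
\bP\Big(\max_{k\le n}|x_k-x_0|>\lambda\Big)\le C_\lambda\big(\theta^2+r(\ve)\big)\|q\|_{6,1}.
\]
\end{lem}

\begin{proof}
Take a smooth nonnegative partition of unity $(\chi_l)$ formed by lattice translates of one function, with supports $B_l$ of diameter at most $\lambda$. Put $q_l=\chi_lq$, so that $\sum_l\|q_l\|_{6,1}\le C_\lambda\|q\|_{6,1}$. For $0\le k\le n$, define
\[
q_{l,k}=q_l+k\ve^2\cA^*q_l .
\]
These functions are supported in $B_l$ and have the same integral as $q_l$. They satisfy
\[
q_{l,k}+\ve^2\cA^*q_{l,k}-q_{l,k+1}=k\ve^4(\cA^*)^2q_l .
\]
Let $\cL_{\ve,l}f=1_{B_l\times M}\cL_\ve f$, which is again a contraction of $L^1$. Since $U_\ve q_{l,k+1}$ vanishes outside $B_l\times M$, Proposition \ref{prop:consist} gives
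\[
\|\cL_{\ve,l}U_\ve q_{l,k}-U_\ve q_{l,k+1}\|_1\le C\ve^2\big(r(\ve)+\theta\big)\|q_l\|_{6,1}.
\]
Summing over $k<n$ and using \eqref{eq:U1}, we get
\[
\|\cL_{\ve,l}^n(q_lh)-q_{l,n}h\|_1\le C\big(\theta^2+r(\ve)\big)\|q_l\|_{6,1}.
\]
The integral of $q_{l,n}h$ is the total mass of $q_lh$. The integral of $\cL_{\ve,l}^n(q_lh)$ is the mass that $q_lh$ gives to orbits with $x_0,\dots,x_n\in B_l$. So the right side bounds the mass of the orbits that leave $B_l$. Sum over $l$ to conclude.
\end{proof}

\subsection{Weak convergence}
Suppose first that $f=qh$ with $q\in\cD$. Since $|x_{n+1}-x_n|\le C\ve$, estimate \eqref{eq:fdd} gives convergence of the finite-dimensional distributions of $X^\ve$.

Fix $\lambda>0$ and $0<\theta\le1/2$, and cut time into blocks of $\lceil\theta/\ve^2\rceil$ steps. At the start of each block, the density is within $Cr(\ve)\|q\|_*$ of $(S_tq)h$ for the corresponding time $t$. Apply Lemma \ref{lem:tight} and \eqref{eq:fp} to each of the at most $t_*/\theta+1$ blocks. This gives
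\[
\limsup_{\ve\to0}\,\bP\Big(\sup_{|t-s|\le\theta}|X^\ve(t)-X^\ve(s)|>3\lambda\Big)\le C_\lambda\|q\|_*\,\theta .
\]
Hence $(X^\ve)$ is tight, and it converges weakly to $X$.

Now let $f$ be any probability density. By Lemma \ref{lem:taylor} with $k=1$ and density of $W^{1,1}$, the operators $(\id+v_{j,z})_*$ converge strongly to the identity on $L^1(\bR^d)$. By \eqref{eq:L} and dominated convergence, $\cL_\ve\to P$ strongly. Hence $\cL_\ve^Kf\to P^Kf$ for each fixed $K$. By (C2) and dominated convergence, $P^Kf\to\ov fh$ in $L^1$ as $K\to\infty$.

Given $\eta>0$, we may therefore choose $K$ and a probability density $q\in\cD$ such that
\[
\|q-\ov f\|_{L^1}\le\eta,\qquad \limsup_{\ve\to0}\|\cL_\ve^Kf-qh\|_1\le2\eta .
\]
Shifting time by $K$ steps changes $X^\ve$ by at most $CK\ve$ in the uniform norm. For small $\ve$, the law of the shifted path is within $3\eta$ in total variation of the law of $X^\ve$ under $qh$. The laws of $X$ with initial densities $q$ and $\ov f$ are within $\eta$ of each other. As $\eta$ is arbitrary, weak convergence follows from the first case.

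Finally, \eqref{eq:signed} and the contraction property of $\cL_\ve$ and $S_t$ give, for $t>0$,
\[
\limsup_{\ve\to0}\big\|f_{\lfloor t/\ve^2\rfloor}-(S_t\ov f)h\big\|_1\le3\eta .
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Lemmas \ref{lem:pik} and \ref{lem:lsv}}\label{sec:interm}

\subsection{Preliminaries}
We treat the two families together. Let $s\in(0,1]$ be the distance to the nearest neutral fixed point.

For LSV maps, put $s=y$ and $\beta=\alpha$. The inverse branches are the inverse $g_0$ of $s\mapsto s(1+(2s)^\beta)$, and $g_1(s)=(1+s)/2$.

For Pikovsky maps, put $s=1-|y|$ and $\beta=\gamma-1$. Up to a null set, $M$ consists of two copies of $(0,1]$, one for each sign of $y$. The inverse branches are
\[
g_0(s)=s-\frac{s^\gamma}{2\gamma},\qquad g_1(s)=1-\frac{s^\gamma}{2\gamma},
\]
where $g_0$ keeps the sign and $g_1$ reverses it.

For functions on $(0,1]$ we write $P_jf=|g_j'|\,f\circ g_j$, with primes denoting derivatives in $s$. For LSV maps, $P=P_0+P_1$. For Pikovsky maps, $P=P_0+P_1$ on even functions and $P=P_0-P_1$ on odd functions.

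In both cases $\beta=\beta(x)$ stays in an interval $[\beta_-,\beta_+]\subset(0,1)$, where $\beta_+=\sup\beta$. We have
\begin{equation}\label{eq:basic}
s/2\le g_0(s)\le s,\qquad s-g_0(s)\asymp s^{1+\beta},\qquad 0<g_0'\le1,\qquad |g_1'|\le1/2 .
\end{equation}
Here and below, constants are uniform in $x$. Let $Y=[g_0(1),1]\subset[1/2,1]$. Up to endpoints, $Y$ is the image of $g_1$, and the intervals $g_0^nY$, $n\ge0$, partition $(0,1]$. Put
\[
D=s\partial_s,\qquad \ell(s)=1+|\log s|,\qquad s_n=g_0^n(s),\qquad s_n'=\partial_ss_n .
\]

\begin{lem}\label{lem:iter}
Uniformly in $n\ge0$, $s\in(0,1]$ and $\beta\in[\beta_-,\beta_+]$, we have $s_n'\asymp(s_n/s)^{1+\beta}$ and
\begin{equation}\label{eq:iter}
|\partial_\beta^iD^j\log s_n|+|\partial_\beta^iD^j\log s_n'|\le C_{ij}\,\ell(s_n)^i,\qquad i+j\ge1 .
\end{equation}
Moreover, for $c\ge0$ and $\rho$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{eq:sum}
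\sum_{n\ge0}s_n^{\beta+\rho}\ell(s_n)^c\le Cs^\rho\ell(s)^c .
\end{equation}
\end{lem}

\begin{proof}
Use the Leau--Fatou coordinate $w=s^{-\beta}\ge1$. It conjugates $g_0$ to a map $\sigma$ that is smooth in $(\beta,w)$, with $\sigma'>0$ and $\sigma(w)>w$. For LSV maps, $\sigma$ is the inverse of $w\mapsto w(1+2^\beta/w)^{-\beta}$. For Pikovsky maps, $\sigma(w)=w(1-1/(2\gamma w))^{-\beta}$.

In the variable $1/w$, both are holomorphic germs tangent to the identity, depending holomorphically on $\beta$. So for $\beta$ in a complex neighbourhood of $[\beta_-,\beta_+]$ and large complex $w$,
\[
\sigma(w)=w+c(\beta)+O(1/w),\qquad \sigma'(w)=1+O(1/w^2),
\]
where $\operatorname{Re}c(\beta)$ is positive and bounded away from $0$. Take $R$ large. In the region $\operatorname{Re}w>R$, $|\arg w|<1$, we then have
\[
\operatorname{Re}\sigma^n(w)\asymp|\sigma^n(w)|\asymp|w|+n .
\]
It follows that the functions
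\[
\log\frac{\sigma^n(w)}{w+n}\qquad\text{and}\qquad\log(\sigma^n)'(w)=\sum_{k<n}\log\sigma'(\sigma^kw)
\]
are holomorphic in $(\beta,w)$ and bounded there, uniformly in $n$.

Write $w=e^\tau$ and apply Cauchy's estimates in $(\beta,\tau)$ on polydiscs of fixed radius. For real $\beta$ and real $w\ge2R$, we find that $\log(\sigma^n)'(e^\tau)$ is bounded, and that all derivatives of positive order of
\[
\log\sigma^n(e^\tau)\qquad\text{and}\qquad\log(\sigma^n)'(e^\tau)
\]
are bounded, uniformly in $n$. The same holds for $1\le w\le2R$, because a fixed iterate of $\sigma$ maps this compact range into $[2R,\infty)$.

With $\tau=-\beta\log s$, we have
\[
\log s_n=-\beta^{-1}\log\sigma^n(e^\tau),\qquad \log s_n'=(1+\beta)\log(s_n/s)+\log(\sigma^n)'(e^\tau).
\]
This gives the estimate for $s_n'$. It also gives \eqref{eq:iter}, since $D\tau=-\beta$ and each derivative in $\beta$ produces at most one factor of size $\ell(s)\le\ell(s_n)$ or $\ell(s_n)$.

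Finally, by \eqref{eq:basic} the $n$th term of \eqref{eq:sum} is at most $C\int_{s_{n+1}}^{s_n}t^{\rho-1}\ell(t)^c\,dt$. Summing gives $C\int_0^st^{\rho-1}\ell(t)^c\,dt\le Cs^\rho\ell(s)^c$.
\end{proof}

\subsection{Weighted spaces}
For an integer $k\ge0$, let $\cV_k$ consist of the smooth functions $f$ on $\bR^d\times(0,1]$ such that for all $\nu$ and $j$ there is $C$ with
\[
|\partial^\nu D^jf(x,s)|\le Cs^{-k\beta(x)}\ell(s)^C .
\]
For Pikovsky maps, a function on $\bR^d\times M$ belongs to $\cV_k$ if it does so on each copy of $(0,1]$.

We parametrize $Y$ affinely by $t\in[0,1]$, through $s=1-(1-g_0(1))t$. A function on $Y$, depending on $x$, is called \emph{smooth} if it lies in $C_b^\infty(\bR^d\times[0,1])$ in this coordinate. The restriction to $Y$ of any $f\in\cV_k$ is smooth. In the coordinate $t$, the point $g_1(s)$ is $1-s$ for LSV maps and $s^\gamma$ for Pikovsky maps. Hence $P_1\varphi\in\cV_0$ for every smooth $\varphi$ on $Y$.

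\begin{lem}\label{lem:G}
The operators $P_0$ and $P_1$ preserve every $\cV_k$. If $k\beta_+<1$, then $\cV_k$ is admissible, and $G=\sum_{n\ge0}P_0^n$ maps $\cV_k$ into $\cV_{k+1}$. For $f\in\cV_k$ we then have
\[
(I-P_0)Gf=f,\qquad \int_YGf\,ds=\int_0^1f\,ds .
\]
\end{lem}

\begin{proof}
The claim for $P_1$ was shown above. We have $P_0^nf(x,s)=s_n'f(x,s_n)$. Regard $f$ as a function of $(x,\log s)$. The chain rule and Lemma \ref{lem:iter} give, uniformly in $n$,
\[
|\partial^\nu D^jP_0^nf|\le Cs_n'\,s_n^{-k\beta}\ell(s_n)^C\le Cs^{-1-\beta}s_n^{1+\beta-k\beta}\ell(s_n)^C .
\]
For $n=1$ this shows that $P_0f\in\cV_k$, because $s_1\asymp s$.

Let $k\beta_+<1$. Then \eqref{eq:sum} with $\rho=1-k\beta$ bounds the sum over $n$ by $Cs^{-(k+1)\beta}\ell(s)^C$. Applied at $s_n$, it also shows that the differentiated series converge locally uniformly. Thus $Gf\in\cV_{k+1}$ and $(I-P_0)Gf=f$. The integral identity holds because the intervals $g_0^nY$ partition $(0,1]$.

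Since $s^{-k\beta_+}\ell(s)^C$ is integrable, the functions in $\cV_k$ are regular. The space $\cV_k$ is clearly invariant under $\partial_i$ and under multiplication by functions in $C_b^\infty(\bR^d\times M)$. So it is admissible.
\end{proof}

\subsection{Poisson equations}
For a function $\varphi$ on $Y$, define
\[
Q\varphi=(GP_1\varphi)|_Y=\sum_{n\ge0}|\psi_n'|\,\varphi\circ\psi_n,\qquad \psi_n=g_1\circ g_0^n|_Y .
\]
This is the transfer operator of the first return map to $Y$. It preserves integrals and, by Lemma \ref{lem:G}, smooth functions.

\begin{lem}\label{lem:resolvent}
If $\phi$ is smooth on $Y$ and $\int_Y\phi\,ds=0$ for all $x$, then both series $\sum_{n\ge0}(\pm Q)^n\phi$ converge to smooth functions.
\end{lem}

\begin{proof}
We work in the coordinate $t$ and write $Q_x$ to show the dependence on $x$. The images of the maps $\psi_n$ partition $[0,1]$, and $|\psi_n'|\le1/2$ by \eqref{eq:basic}. By \eqref{eq:iter} with $i=0$, each $t$-derivative of positive order of $\log|\psi_n'|$ is bounded uniformly in $n$ and $x$.

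Thus the return maps are full-branch Gibbs--Markov maps with uniform expansion and distortion constants. For such maps there are $C>0$ and $\theta<1$, depending only on those constants, such that $Q_x^n$ has norm at most $C\theta^n$ on Lipschitz functions of mean zero \cite[Section 2]{KKM19}. Applying this to $Q_x1-1$ shows that $\|Q_x^n1\|_\infty\le C$.

The operator $Q_x^n$ is a sum over compositions of $n$ branches, each with derivative at most $2^{-n}$. Differentiating $k$ times gives
\[
\|Q_x^n\phi\|_{C^k}\le C2^{-nk}\|\phi\|_{C^k}+C_{n,k}\|\phi\|_{C^{k-1}},
\]
where $C$ is the bound for $\|Q_x^n1\|_\infty$. Fix $n$ with $C2^{-n}\le1/2$ and iterate. By induction on $k$, the powers of $Q_x$ decay exponentially on $C^k$ functions of mean zero, for every $k\ge1$. So $R_x=\sum_n(\pm Q_x)^n$ is bounded on these spaces, uniformly in $x$.

By Lemma \ref{lem:iter}, mixed derivatives of positive order of $\psi_n$ and $\log|\psi_n'|$ in $(x,t)$ are $O(\ell(s_n)^C)$, while $|\psi_n'|\le Cs_n^{1+\beta}$. By \eqref{eq:sum}, $\partial^\nu Q_x$ is therefore bounded from $C^{k+|\nu|}$ to $C^k$, uniformly in $x$. It maps functions of mean zero to functions of mean zero. The identity
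\[
R_{x'}-R_x=\pm R_{x'}(Q_{x'}-Q_x)R_x
\]
shows first that $x\mapsto R_x$ is Lipschitz with a loss of one derivative. It then shows that $R_x$ is differentiable on $C^\infty$ functions of mean zero, with $\partial_iR_x=\pm R_x(\partial_iQ_x)R_x$. Repeating the argument, every $\partial^\nu R_x$ exists and is bounded, uniformly in $x$, with a finite loss of derivatives. The lemma follows.
\end{proof}

In particular,
\[
\varphi_*=\lim_{n\to\infty}Q^n1=1+\sum_{n\ge0}Q^n(Q1-1)
\]
is smooth and nonnegative, with $Q\varphi_*=\varphi_*$ and $\int_Y\varphi_*\,ds=|Y|$.

For Pikovsky maps the invariant density is $h=1\in\cV_0$. For LSV maps, put $\tilde h=GP_1\varphi_*\in\cV_1$. Then $\tilde h|_Y=\varphi_*$, so $(I-P_0)\tilde h=P_1\tilde h$, that is, $P\tilde h=\tilde h$. The integral of $\tilde h$ belongs to $C_b^\infty(\bR^d)$ and is at least $1/2$. After normalization, we obtain the invariant density $h\in\cV_1$.

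\begin{prop}\label{prop:poisson}
Let $k\ge0$ and $k\beta_+<1$. For every $v\in\cV_k$ with $\ov v=0$, there is $u\in\cV_{k+1}$ with $(I-P)u=v$.
\end{prop}

\begin{proof}
In the Pikovsky case, split $v$ into its even and odd parts. It then suffices to solve $(I-P_0\mp P_1)u=v$ on $(0,1]$, where $\int_0^1v\,ds=0$ if the upper sign is taken. The function $\phi=(Gv)|_Y$ is smooth.

For the upper sign, $\int_Y\phi\,ds=0$ by Lemma \ref{lem:G}, and we put $\varphi=\sum_nQ^n\phi$. For the lower sign, write $\phi=c(x)\varphi_*+\phi_0$ with $\int_Y\phi_0\,ds=0$, and put $\varphi=\frac12c\varphi_*+\sum_n(-Q)^n\phi_0$. In both cases $\varphi$ is smooth and $(I\mp Q)\varphi=\phi$.

Define $u=Gv\pm GP_1\varphi$. It lies in $\cV_{k+1}$, since $GP_1\varphi\in\cV_1$. We have $u|_Y=\phi\pm Q\varphi=\varphi$, and therefore
\[
(I-P_0)u=v\pm P_1\varphi=v\pm P_1u .\qedhere
\]
\end{proof}

\subsection{Verification of the corrector bound}
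We take $\cV=\cV_k$, with $k=1$ in Lemma \ref{lem:pik}, $k=2$ in Lemma \ref{lem:lsv}(i), and $k=1$ in Lemma \ref{lem:lsv}(ii). In each case the assumptions say that $k\beta_+<1$, so $\cV$ is admissible.

\smallskip\noindent(C1): By \eqref{eq:iter}, $|\partial_\beta^ig_0|\le Cs\,\ell(s)^i\le C$. The derivatives $\partial_\beta^ig_1$ are bounded by the explicit formulas. The chain rule gives (C1).

\smallskip\noindent(C2): We have seen that $h\in\cV$. The convergence in (C2) is the exactness of $T_x$. It holds for both families because they are factors of aperiodic Young towers with integrable return time \cite{Y99,CHMV10}.

\smallskip\noindent(C3): In Lemma \ref{lem:lsv}(ii) we take $u_i=0$. In the other two cases $h\in\cV_{k-1}$, so $P(b_ih)$ and $\partial_iP(b_ih)$ lie in $\cV_{k-1}$. Both have mean zero, since $\ov{b_ih}$ vanishes identically in $x$. Proposition \ref{prop:poisson} gives solutions $u_i\in\cV_k$. Replacing $u_i$ by $u_i-\ov{u_i}h$ makes their means zero.

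\smallskip\noindent(C4): Let $v\in\cV_k$ with $\ov v=0$, and let $u\in\cV_{k+1}$ solve $(I-P)u=v$. The function $u$ need not be integrable, so we cut it off near $s=0$. Choose a smooth $\chi$ with $\chi=0$ on $(0,1]$ and $\chi=1$ on $[2,\infty)$. For $\delta=\ve^{1/\beta_+}\le1/4$, put
\[
\chi_\delta(s)=\chi(s/\delta),\qquad w_\ve=\chi_\delta u .
\]
Then $w_\ve\in\cV_0$, so it is regular. In the Pikovsky case we now include the change of sign in $P_1$, so that $P=P_0+P_1$ on all functions. Since $\chi_\delta=1$ on $Y$, we have $P_1w_\ve=P_1u$ and $P_0w_\ve=\chi_\delta(s_1)P_0u$. Using $u=v+P_0u+P_1u$, we get
\[
(I-P)w_\ve-v=(\chi_\delta-1)(v+P_1u)+\big(\chi_\delta(s)-\chi_\delta(s_1)\big)P_0u .
\]
The first term is supported in $s\le2\delta$ and is bounded by $Cs^{-k\beta}\ell(s)^C$. The second is supported in $\delta\le s\le4\delta$. There $|\chi_\delta(s)-\chi_\delta(s_1)|\le C\delta^\beta$ by \eqref{eq:basic}, and $|P_0u|\le C\delta^{-(k+1)\beta}\ell(\delta)^C$. Hence
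\begin{equation}\label{eq:cut1}
|(I-P)w_\ve-v|_{\infty,1}\le C\delta^{1-k\beta_+}\ell(\delta)^C=C\ve^{1/\beta_+-k}\ell(\delta)^C .
\end{equation}
By \eqref{eq:iter}, the first derivatives of $\chi_\delta(s_1)$ in $x$ are $O(\ell(s))$, uniformly in $\delta$. Therefore
\begin{equation}\label{eq:cut2}
\ve[w_\ve]_1\le C\ve+C\ve\int_\delta^1s^{-(k+1)\beta_+}\ell(s)^C\,ds .
\end{equation}
If $(k+1)\beta_+<1$, then both \eqref{eq:cut1} and \eqref{eq:cut2} are $O(\ve)$. Otherwise both are $O(\ve^{1/\beta_+-k}\ell(\delta)^C)$, which is $O(\ve^\kappa)$ for every $\kappa<1/\beta_+-k$. Inserting the values of $k$ and $\beta_+$ gives the rates in Lemmas \ref{lem:pik} and \ref{lem:lsv}. \qed

\end{document}
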